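# Lepton-universal impact of a single vector leptoquark on the $\bar B\to\bar K^*\ell^+\ell^-$ anomalies

Claude

*Autonomous unpublished manuscript*

## Abstract

The ratios $R_K$ and $R_{K^*}$ now agree with lepton universality, while the tensions in $b\to s\mu^+\mu^-$ persist. A single leptoquark is thought unable to shift the electron and muon modes together at tree level, because of $\mu\to e\gamma$. For the $(3,1,2/3)$ vector leptoquark, the standard calculation limits a universal shift $C_9=-C_{10}$ to 0.07 in magnitude. We show that the actual limit is 0.29. For arbitrary complex couplings of both chiralities, $B\to K^*\mu^\pm e^\mp$ forbids a larger value. We construct a renormalizable model that reaches it, and thereby the value preferred by a published global fit with left-handed couplings. Two sum rules suppress $\mu\to e\gamma$, and electroweak box diagrams oppose the photon penguin in $\mu\to e$ conversion. The model predicts ${\rm BR}(B^0\to K^{*0}\mu^\pm e^\mp)\simeq1.1\times10^{-8}$ and ${\rm BR}(\mu\to3e)\gtrsim10^{-14}$.

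## I. Introduction

Sahoo and Mohanta [1] proposed that tree-level exchange of one $(3,1,2/3)$ vector leptoquark, coupled to electrons and muons, accounts for the $\bar B\to\bar K^*\ell^+\ell^-$ anomalies. They obtained $R_{K^*}=0.5$–$0.73$ in the central $q^2$ bin. LHCb has since found $R_K$ and $R_{K^*}$ to be close to unity [2]. The muonic rates and angular distributions still disagree with the standard model (SM) [3]. New physics must therefore affect both leptons in nearly the same way. Table I collects the main inputs.

**Table I.** Main inputs. $C^{\ell\ell}$ is the new contribution to $C_9=-C_{10}$. The two fitted quantities have correlation $-0.54$. Limits are at 90% CL.

| Quantity | Value |
|---|---|
| $R_K$, $q^2\in[1.1,6]\ {\rm GeV}^2$ [2] | $0.949\pm0.047$ |
| $R_{K^*}$, same bin [2] | $1.027\pm0.075$ |
| $C^{ee}$, global fit [4] | $-0.29\pm0.13$ |
| $C^{\mu\mu}-C^{ee}$, global fit [4] | $-0.08\pm0.07$ |
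| ${\rm BR}(B^0\to K^{*0}\mu^\pm e^\mp)$, left-handed signal [5] | $<12.0\times10^{-9}$ |
| ${\rm BR}(\mu\to e\gamma)$ [6] | $<1.5\times10^{-13}$ |
| ${\rm CR}(\mu\,{\rm Au}\to e\,{\rm Au})$ [7] | $<7\times10^{-13}$ |

A leptoquark coupled to both leptons violates lepton flavour. The closest earlier study is that of Crivellin, Müller, Signer and Ulrich [8]. They concluded that, for real couplings, equal signs of $C^{ee}$ and $C^{\mu\mu}$ would rule out the leptoquark explanation through $\mu\to e\gamma$. Universal tree-level models have accordingly used several leptoquarks carrying lepton flavour [4, 9]. A single light leptoquark with large tau couplings can instead generate a universal $C_9$ through a loop [10]. That is a separate mechanism, which we do not use.

We determine the largest universal tree-level effect of one vector leptoquark, and we give a model that attains it. It is more than four times the value allowed by the calculation of Ref. [8]. To our knowledge, this is the first single-leptoquark model that reproduces the left-handed fit of Table I.

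Several ingredients are borrowed. The gauge theory is the "4321" model of Ref. [11], and the way flavour is broken follows Ref. [12]. GIM cancellations in $\mu\to e\gamma$ are known for gauge leptoquarks [13–15]. In Refs. [13, 14] the $s$ loop cancels the $b$ loop, which gives the electron and muon shifts opposite signs. Loops with vector-like fermions were studied in Ref. [16]. Here the $s$ and $b$ loops add, and vector-like quarks cancel their sum.

Section II gives the effective Hamiltonian and the model. Section III derives the upper bound and checks the model against the constraints. Section IV treats $\bar B\to\bar K^*\ell^+\ell^-$, Section V treats $K_L\to\mu^\mp e^\pm$ and $\mu\to3e$, and Section VI concludes.

## II. Generalized effective Hamiltonian

The relevant part of the Hamiltonian is

$$
\mathcal H_{\rm eff}=-\frac{4G_F}{\sqrt2}V_{tb}V_{ts}^*\frac{\alpha}{4\pi}\,(\bar s\gamma^\alpha P_Lb)\;\bar\ell\gamma_\alpha\big(C_9^{\ell\ell'}+C_{10}^{\ell\ell'}\gamma_5\big)\ell' .\tag{1}
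$$

In the SM, $C_9\simeq-C_{10}\simeq4.2$ for $\ell=\ell'$.

### A. Contributions from the vector leptoquark

A leptoquark $V$ of mass $M$ couples to down-type quarks $d_i$ as

$$
\mathcal L=\bar d_i\gamma^\alpha\big(g_L^{i\ell}P_L+g_R^{i\ell}P_R\big)\ell\;V_\alpha+{\rm h.c.}\tag{2}
$$

The same $g_L$ couples up-type quarks to neutrinos. Integrating out $V$ gives $-J^\alpha J_\alpha^\dagger/M^2$, where $J$ is the current multiplying $V$. After a Fierz transformation, the new contribution to $C_9^{\ell\ell'}=-C_{10}^{\ell\ell'}$ is

$$
C^{\ell\ell'}=\frac{\Lambda^2}{M^2}\,g_L^{s\ell'}g_L^{b\ell*},\qquad
\Lambda^2=\frac{-\pi}{\sqrt2G_F\alpha V_{tb}V_{ts}^*}=618\ {\rm TeV}^2 .\tag{3}
$$

We use $V_{tb}V_{ts}^*=-0.041$ and $\alpha=1/133$ here, and $\alpha=1/137$ in muon processes. The couplings $g_R$ add right-handed and scalar operators [1]. We define

$$
\bar C=|C^{ee}C^{\mu\mu}|^{1/2},\qquad x_i=g_L^{ie*}g_L^{i\mu}.\tag{4}
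$$

### B. Gauge model

The gauge group is $SU(4)\times SU(3)'\times SU(2)_L\times U(1)'$. It is broken to the SM group by $\Omega_3\sim(\bar4,3,1,1/6)$ and $\Omega_1\sim(\bar4,1,1,-1/2)$, with expectation values $v_3/\sqrt2$ and $v_1/\sqrt2$ [11]. The heavy vectors are one leptoquark, a $Z'$ and a colour octet. We take $v_1=v_3=v/\sqrt2$ and write $g=g_4/\sqrt2$. Then

$$
M=\tfrac12g_4v\simeq M_{Z'},\qquad g^2/M^2=2/v^2 .\tag{5}
$$

The new physical scalars are taken to have masses of order $M$.

Three SM-like families, with doublets $q'$ and $\ell'$, are $SU(4)$ singlets with ordinary Higgs couplings. We work in the basis where the down-quark and charged-lepton Yukawa matrices are diagonal. We add four vector-like multiplets $\Psi_A=(Q_A,L_A)\sim(4,1,2,0)$, with $A=e,\mu,\tau,4$, and choose

$$
-\mathcal L=m\sum_A\bar\Psi_{AL}\Psi_{AR}
+\lambda_\ell\sum_{a=e,\mu,\tau}\bar\ell'_a\Omega_1\Psi_{aR}
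+\lambda_q\sum_{i=d,s,b}\sum_AW_{iA}\,\bar q'_i\Omega_3\Psi_{AR}+{\rm h.c.}\tag{6}
$$

The orthogonal matrix $W$, with rows $d,s,b,X$, is

$$
W=\begin{pmatrix}
0&0&0&1\\
\sin\psi/\sqrt2&\cos\psi/\sqrt2&1/\sqrt2&0\\
-\sin\psi/\sqrt2&-\cos\psi/\sqrt2&1/\sqrt2&0\\
\cos\psi&-\sin\psi&0&0
\end{pmatrix}.\tag{7}
$$

As in Ref. [12], the flavour structure is an assumption. It is imposed at the scale $M$.

In the basis $Q_i=\sum_AW_{iA}Q_A$, each light doublet mixes with one vector-like doublet. The angles are $\tan\theta_q=\lambda_qv/(2m)$ and $\tan\theta_\ell=\lambda_\ell v/(2m)$, with sines and cosines $s_{q,\ell}$ and $c_{q,\ell}$. Each light quark $i$ has a partner $\hat\imath$ of mass $m/c_q$, and $Q_{iL}=-s_qq_i+c_q\hat q_i$. The leptons mix in the same way. The quark $X$ and the lepton $L_4$ do not mix and have mass $m$.

The gauge interaction $g\,\bar Q_A\gamma^\alpha L_AV_\alpha$ gives, for a light lepton $\ell$,

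$$
g_L^{i\ell}=gs_qs_\ell W_{i\ell},\qquad
g_L^{\hat\imath\ell}=-gc_qs_\ell W_{i\ell},\qquad
g_L^{X\ell}=-gs_\ell W_{X\ell}.\tag{8}
$$

After electroweak breaking, $L_{\mu R}$ contains $\mu_R$ with amplitude $-s_\ell m_\mu/m$. Each heavy quark therefore has $g_R^{\mu}=-gs_\ell(m_\mu/m)W_{i\mu}$, where $i$ is its row of $W$. Right-handed couplings of two light fermions need two such mixings and are negligible.

The mixing angles are the same for all families, so the $Z'$ and the octet conserve light-fermion flavour at tree level. The new scalars connect light fermions to heavy ones. Hence $V$ is the only tree-level mediator of $b\to s\ell\ell'$, and

$$
C^{ee}=-2C_0\sin^2\psi,\quad C^{\mu\mu}=-2C_0\cos^2\psi,\quad \bar C=C_0\sin2\psi,\quad
C_0=\frac{\Lambda^2s_q^2s_\ell^2}{2v^2}.\tag{9}
$$

With $x=M^2\bar C/\Lambda^2$, Eq. (8) gives

$$
x_s=x_b=x,\qquad x_{\hat s}=x_{\hat b}=\frac{c_q^2}{s_q^2}x,\qquad x_X=-\frac{2x}{s_q^2},\qquad x_d=x_{\hat d}=0 .\tag{10}
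$$

Summing over all seven down-type quarks and neglecting the light masses, we obtain two sum rules:

$$
\sum_ix_i=0,\qquad \sum_ix_im_i^2=0 .\tag{11}
$$

Neither needs tuning. By completeness, $\sum_i x_i=g^2S_{e\mu}$, where $S$ is the overlap matrix of the light leptons' components in $\Psi_L$. The same $S_{e\mu}$ sets the tree-level $Z'\mu e$ coupling, which must be small in any case. The second rule holds because $m$ is the only mass term of $\Psi_L$.

Our benchmark is

$$
g_4=2,\quad M=v=15.5\ {\rm TeV},\quad m=2.5\ {\rm TeV},\quad s_q=\tfrac12,\quad c_\ell=\tfrac13 .\tag{12}
$$

It has $\lambda_q=0.19$, $\lambda_\ell=0.91$ and $C_0=0.286$. Unless stated otherwise we set $\psi=\pi/4$. This gives $C^{ee}=C^{\mu\mu}=-0.286$ and maximizes the $\mu\to e$ amplitudes.

## III. Constraints on the vector leptoquark couplings

### A. $B\to K^*\mu^\pm e^\mp$ process

For a purely left-handed interaction, each charge mode has branching ratio $k|C^{\ell\ell'}|^2$, with $k=2(5.6+29.1)\times10^{-9}=69.4\times10^{-9}$ [8, 17]. The uncertainty of $k$ is at most 20%.

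**Proposition 1.** Suppose that one leptoquark with the interaction (2) mediates $b\to s\ell\ell'$ at tree level. For arbitrary complex $g_L$ and $g_R$, and up to lepton-mass corrections to $k$,

$$
{\rm BR}(B^0\to K^{*0}\mu^\pm e^\mp)\ge2k\,\bar C^{\,2}.\tag{13}
$$

Equality holds for the couplings (8).

*Proof.* Set $m_e=0$. Operators containing $e_R$ then do not interfere with those containing $e_L$. The scalar operators produce the lepton pair with angular momentum zero. After integration over the lepton angles, they do not interfere with the three spin-one amplitudes. The spin-one amplitudes with $e_L$ depend only on $C^{e\mu}$ or $C^{\mu e}$, according to the charge mode. The summed branching ratio is therefore at least $k(|C^{e\mu}|^2+|C^{\mu e}|^2)\ge2k|C^{e\mu}C^{\mu e}|$.

Equation (3) gives $C^{e\mu}C^{\mu e}=C^{ee}C^{\mu\mu}$, which proves the inequality. For the couplings (8) the other operators are absent and $C^{e\mu}=C^{\mu e}$. ∎

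The left-handed case of this relation is implicit in Eq. (3.2) of Ref. [8]. The other operators only add events, apart from interference suppressed by $m_\mu$. We may thus use the LHCb limit for a left-handed signal, $12.0\,(13.9)\times10^{-9}$ at 90% (95%) CL [5]. It gives

$$
\bar C\le0.29\ (0.32),\tag{14}
$$

with a form-factor uncertainty of 10%. The benchmark lies 3% below the 90% CL bound, and $v=15.3$ TeV saturates it. We now show that the other constraints allow this value.

### B. $\mu\to e\gamma$ process

We specialize the one-loop result for a gauge boson [18] to three colours and quark charge $-1/3$. With $y_i=m_i^2/M^2$,

$$
{\rm BR}(\mu\to e\gamma)=\frac{3\alpha}{4\pi}\left|\frac{D}{G_FM^2}\right|^2,\qquad
D=\sum_i\left[x_if(y_i)+\frac{m_i}{m_\mu}g_L^{ie*}g_R^{i\mu}\,h(y_i)\right],\tag{15}
$$

$$
f(y)=\frac12+\frac{3y^2\left[5-4y-y^2+2(1+2y)\ln y\right]}{8(1-y)^4},\qquad
h(y)=-\frac{4-23y+y^2}{4(1-y)^2}+\frac{3y(1+2y)\ln y}{2(1-y)^3}.\tag{16}
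$$

The amplitude for a right-handed electron is negligible in the cases below. We first restate the obstruction of Ref. [8], allowing complex couplings.

**Proposition 2.** If only left-handed couplings to $s$ and $b$ enter the loop, then

$$
{\rm BR}(\mu\to e\gamma)\ge3.36\times10^{-11}\;{\rm Re}\,C^{ee}\;{\rm Re}\,C^{\mu\mu}.\tag{17}
$$

*Proof.* Here $D=(x_s+x_b)/2$ and $x_sx_b^*=(M/\Lambda)^4C^{ee*}C^{\mu\mu}$. Therefore

$$
|x_s+x_b|^2\ge2\frac{M^4}{\Lambda^4}\left[|C^{ee}C^{\mu\mu}|+{\rm Re}(C^{ee*}C^{\mu\mu})\right]\ge4\frac{M^4}{\Lambda^4}\,{\rm Re}\,C^{ee}\,{\rm Re}\,C^{\mu\mu}.
$$

The last step uses $|C^{ee}C^{\mu\mu}|\ge{\rm Re}(C^{ee}C^{\mu\mu})$. Inserting this in Eq. (15) gives the result. ∎

Under this hypothesis, MEG II limits a real universal shift to $0.067$.

The gauge model does not satisfy the hypothesis. Put $y=m^2/M^2$ and $y'=y/c_q^2$. The coefficient of $h$ in Eq. (15) is $x/s_q^2$ for each of $\hat s$ and $\hat b$, and $-2x/s_q^2$ for $X$. Together with Eq. (10), this gives

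$$
D=\rho\,x,\qquad
\rho=\frac{2}{s_q^2}\left[s_q^2f(0)+c_q^2f(y')-f(y)+h(y')-h(y)\right].\tag{18}
$$

The light quarks alone would give $\rho=1$. In the full sum the constant terms cancel, and $\rho=O(y\ln y)$.

At the benchmark, $y=0.0260$ and $y'=0.0347$. The $f$ terms sum to $-0.0001$, while $h(y)=-1.0588$ and $h(y')=-1.0674$. Thus $\rho=-0.070$ and

$$
{\rm BR}(\mu\to e\gamma)=2.7\times10^{-12}\rho^2=1.3\times10^{-14}.\tag{19}
$$

Experiment requires $|\rho|<0.23$.

We have omitted two kinds of contribution. Scalar loops violate lepton flavour only through the quark mass splitting caused by $\lambda_q$, so they change $\rho$ by $O(y)$. Two-loop electroweak terms are of order $(\alpha/\pi)\ln(m^2/m_b^2)$. Each is about 0.03 by power counting. They affect the prediction (19), but they are well within the available margin.

### C. $\mu\to e$ conversion in nuclei

Write the nucleon interaction as $\mathcal L=(\bar e\gamma^\alpha P_L\mu)(c_p\,\bar p\gamma_\alpha p+c_n\,\bar n\gamma_\alpha n)$. The conversion ratio is [19]

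$$
{\rm CR}=\frac{4m_\mu^5}{\Gamma_{\rm capt}}\left|V^{(p)}c_p+V^{(n)}c_n\right|^2.\tag{20}
$$

For gold, $V^{(p)}=0.0974$, $r\equiv V^{(n)}/V^{(p)}=1.50$ and $\Gamma_{\rm capt}=13.07\times10^6\,{\rm s}^{-1}$. Define $A$ by $c_p+rc_n=Ax/M^2$. Then

$$
{\rm CR}({\rm Au})=1.52\times10^{-7}\,\bar C^{\,2}A^2,\tag{21}
$$

so the benchmark requires $|A|<7.5\times10^{-3}$. The titanium limit is weaker.

There is no tree-level coupling to valence quarks, since $x_d=0$. We evaluate five loop contributions. The first four are given at leading logarithmic order.

**1. Photon penguin.** The tree-level operator is $-(x_i/M^2)(\bar d_i\gamma^\alpha P_Ld_i)(\bar e\gamma_\alpha P_L\mu)$. Closing the quark line on a photon gives $c_p=-(\alpha/6\pi M^2)\sum_ix_i\ln(M^2/m_i^2)$. The first sum rule removes $\ln M^2$. With Eq. (10),

$$
A_\gamma=-\frac{\alpha}{6\pi}\sum_{i=s,b}\left[\ln\frac{m^2}{m_i^2}+\frac{c_q^2}{s_q^2}\ln c_q^2\right]=-11.1\times10^{-3}.\tag{22}
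$$

We use $m_b=4.2$ GeV and a hadronic threshold of 0.35 GeV for the strange quark. Varying the latter from 0.25 to 0.5 GeV changes $A_\gamma$ by $\pm0.3\times10^{-3}$. This term alone would exceed the allowed amplitude by a factor 1.5.

**2. $W$ box.** Leptoquark exchange gives equal singlet and triplet coefficients, $C_{lq}^{(1)}=C_{lq}^{(3)}=-x_i/(2M^2)$. Charged leptons couple to up-type quarks through their difference. The current–current $SU(2)_L$ terms of the renormalization group equations are [20]

$$
\dot C_{lq}^{(1)}=9g_2^2C_{lq}^{(3)},\qquad
\dot C_{lq}^{(3)}=3g_2^2C_{lq}^{(1)}-6g_2^2C_{lq}^{(3)},
$$

where the dot denotes $16\pi^2\,d/d\ln\mu$. Hypercharge rescales both coefficients equally. The coefficient for a left-handed up-type quark $U$ is therefore

$$
c_U(\mu)=\frac{3\alpha_2}{2\pi}\ln\frac M\mu\;|V_{Us}-V_{Ub}|^2\frac{x}{M^2}.\tag{23}
$$

The $u$ quark gives $c_p=c_u$ and $c_n=c_u/2$. With $\alpha_2=0.0325$ and $|V_{us}-V_{ub}|^2=0.050$,

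$$
A_W=\frac{3\alpha_2}{4\pi}\ln\frac{M^2}{M_W^2}\,|V_{us}-V_{ub}|^2\,\frac{2+r}{2}=+7.1\times10^{-3}.\tag{24}
$$

Its sign is opposite to that of $A_\gamma$, and their ratio depends only weakly on the model parameters.

**3. Top-quark $Z$ penguin.** The coefficient $c_t$ vanishes at tree level, so this term starts at two loops. We keep it because it is enhanced by $y_t^2$ and a double logarithm. Between $m$ and $m_t$ one has $\dot C_{Hl}^{(1)}+\dot C_{Hl}^{(3)}=6y_t^2c_t$ [20]. The resulting $Z$ exchange gives a fermion of weak isospin $T_3$ and charge $Q$ the coefficient $-4a_Z(T_3-Qs_W^2)\,x/M^2$, where

$$
a_Z=\frac{3y_t^2}{16\pi^2}\,\frac{3\alpha_2}{4\pi}\left[\ln^2\frac M{m_t}-\ln^2\frac Mm\right]|V_{ts}-V_{tb}|^2=2.15\times10^{-3}.
$$

We use $y_t^2=0.78$, $m_t=165$ GeV and $s_W^2=0.23$. Hence

$$
A_Z=(r-1+4s_W^2)\,a_Z=+3.1\times10^{-3}.\tag{25}
$$

**4. Induced $Z'\mu e$ coupling.** Exchange of $V$ between vector-like fermions contains $(4/v^2)(\bar Q_AP_LQ_B)(\bar L_BP_RL_A)+{\rm h.c.}$ For a quark of mass $m_Q$, the logarithmic part of $\langle\bar QP_LQ\rangle$ is $3m_Q^3\ln(M^2/m_Q^2)/(8\pi^2)$.

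In flavour space, $m_Q^3$ becomes $m^3(1+\tan^2\theta_q\,\Pi)$. Here $\Pi$ projects on the three mixed quarks and $\Pi_{e\mu}=\frac12\sin2\psi$. The vector-like lepton mass matrix acquires the entry

$$
\frac{\delta m_{e\mu}}{m}=-\frac{3\sin2\psi}{4\pi^2}\tan^2\theta_q\,\frac{m^2}{v^2}\ln\frac{M^2}{m^2}.
$$

This induces $S_{e\mu}=-2s_\ell^2c_\ell^2\,\delta m_{e\mu}/m$.

Neglecting the small hypercharge admixture, the $Z'$ couples to quark doublets with $g_4s_q^2/\sqrt{24}$ and to lepton doublets with $-3g_4S/\sqrt{24}$. Its exchange gives both $u_L$ and $d_L$ the coefficient $s_q^2S_{e\mu}/(2v^2)$. Such an isoscalar term enters $c_p+rc_n$ with weight $w=\frac32(1+r)$. Thus

$$
A_{Z'}=w\,\frac{3}{2\pi^2}\,c_\ell^2\tan^2\theta_q\,\frac{m^2}{v^2}\ln\frac{M^2}{m^2}=+2.0\times10^{-3}.\tag{26}
$$

**5. Two-leptoquark box.** The first-generation quark doublet couples to $L_4$ with strength $gs_q$. The ladder diagram gives $u_L$ and $d_L$ the coefficient $g^2s_q^2\sum_ix_iI(y_i,y)/(4\pi^2M^2)$, where

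$$
I(a,b)=\int_0^\infty\!\frac{t^2\,dt}{(t+1)^2(t+a)(t+b)}=1+a+b+\frac{a^2\ln a-b^2\ln b}{a-b}+\dots
$$

The omitted terms are of second order in $a$ and $b$. The two sum rules remove the constant, the linear terms and the large logarithm. What remains is

$$
A_{\rm box}=w\,\frac{m^2}{\pi^2v^2}\left[\frac{\ln(1/c_q^2)}{s_q^2}-1\right]=+1.5\times10^{-3}.\tag{27}
$$

The five terms add up to

$$
A=2.6\times10^{-3},\qquad {\rm CR}({\rm Au})\simeq8\times10^{-14}.\tag{28}
$$

To estimate the uncertainty, we assign 20% to the first two terms and 50% to the last three. We allow a further $10^{-3}$ for the dipole, the strange form factor and the finite $Z'$ penguin. In quadrature this gives $\pm3.4\times10^{-3}$ on $A$. The rate is therefore allowed, but it is not sharply predicted.

The viability of the model does not rest on this error estimate. Section V shows that $A$ can be shifted by up to $10^{-2}$ in either direction, with a negligible effect on $B\to K^{(*)}\ell\ell'$.

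### D. $B_s\to\ell^+\ell^-$ and other processes

The rate for $B_s\to\mu^+\mu^-$ is multiplied by $(1+C^{\mu\mu}/4.2)^2=0.87$. The SM value $3.66\times10^{-9}$ [21] becomes $3.2\times10^{-9}$. The summed rate for $B_s\to\mu^\pm e^\mp$ is $(\bar C/4.2)^2$ times the SM dimuon rate. Each charge mode of $B^+\to K^+\mu e$ has branching ratio $31.1\times10^{-9}\,\bar C^{\,2}$ [17]. Table II compares these predictions with experiment.

**Table II.** Predictions at the benchmark (12) with $\psi=\pi/4$. Data are from Refs. [5–7, 22].

| Observable | Model | Experiment |
|---|---|---|
| $B^0\to K^{*0}\mu^\pm e^\mp$ | $1.1\times10^{-8}$ | $<1.2\times10^{-8}$ |
| $B^+\to K^+\mu^+e^-$ | $2.5\times10^{-9}$ | $<6.4\times10^{-9}$ |
| $B_s\to\mu^\pm e^\mp$ | $1.7\times10^{-11}$ | $<5.4\times10^{-9}$ |
| $B_s\to\mu^+\mu^-$ | $3.2\times10^{-9}$ | $(3.34\pm0.27)\times10^{-9}$ |
| $\mu\to e\gamma$ | $\sim10^{-14}$ | $<1.5\times10^{-13}$ |
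| $\mu\,{\rm Au}\to e\,{\rm Au}$ | $\sim10^{-13}$ | $<7\times10^{-13}$ |
| $\mu\to3e$ (Section V) | $\gtrsim1.6\times10^{-14}$ | $<1.0\times10^{-12}$ |

The remaining constraints are weak at this mass scale.

*Meson mixing.* If the up-quark and charged-lepton Yukawa couplings are switched off, a rotation of $\ell'$ and $\Psi$ diagonalizes Eq. (6). Three family numbers are then conserved, which forbids $K$, $B_d$ and $B_s$ mixing. New contributions thus carry a loop factor together with CKM or lepton Yukawa suppression.

The box for $D$ mixing is at most of order $|V_{ud}V_{cd}|^2s_q^4(m/c_\ell)^2/(8\pi^2v^4)\simeq4\times10^{-8}\ {\rm TeV}^{-2}$. It is almost real, and the bound on a real coefficient is a few times $10^{-7}\ {\rm TeV}^{-2}$ [23].

*Taus and neutrinos.* The tau couplings are of the same size as the others, with $|C^{\tau\ell}|=0.40$ and $C^{\tau\tau}=0.57$. The $B\to K^{(*)}\tau\ell$ branching ratios are of order $10^{-8}$, far below present limits. There is no tree-level $b\to s\nu\bar\nu$ amplitude. Corrections to charged currents are at most of order $10^{-3}$.

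*Colliders.* The vectors are heavier than 15 TeV, and the lightest new fermions have mass 2.5 TeV. The largest four-lepton contact term is $3s_\ell^4/(2v^2)=(14\ {\rm TeV})^{-2}$. The semileptonic terms with electrons or muons are of order $(46\ {\rm TeV})^{-2}$. All of these lie beyond present sensitivity.

## IV. $\bar B\to\bar K^*\ell^+\ell^-$ processes

The leptoquark leaves $C_9+C_{10}$ unchanged and shifts $C_9-C_{10}$ by $2C^{\ell\ell}$. Only the transversity amplitudes with left-handed leptons are modified.

For $\psi=\pi/4$, electrons and muons have identical coefficients. Up to lepton-mass and QED effects, $R_K=R_{K^*}=1$, and the universality tests $Q_i$, $Q_{F_{L,T}}$ and $B_{5,6s}$ studied in Ref. [1] all vanish. Away from the photon pole, both rates fall by about 13%. The zero of the forward-backward asymmetry scales as $1/{\rm Re}\,C_9^{\rm eff}$ at leading order, so it moves up by about 7%.

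The angle $\psi$ need not be tuned. Away from the photon pole,

$$
R_K\simeq R_{K^*}\simeq\left(\frac{4.2+C^{\mu\mu}}{4.2+C^{ee}}\right)^2\simeq1-0.27\cos2\psi .\tag{29}
$$

For example, $\sin^2\psi=0.42$ gives $R_K\simeq0.96$.

To compare with the rates and angular observables together, we use the Gaussian likelihood published in Eq. (2.9) of Ref. [4]:

$$
\Delta\chi^2=\frac{z_1^2+z_2^2+1.08\,z_1z_2}{1-0.54^2},\qquad
z_1=\frac{C^{ee}+0.29}{0.13},\quad z_2=\frac{C^{\mu\mu}-C^{ee}+0.08}{0.07}.\tag{30}
$$

Its minimum is the best fit available to any model with real left-handed coefficients, however many leptoquarks it contains.

**Table III.** Distance from the best left-handed fit.

| Scenario | $C^{ee}$ | $C^{\mu\mu}$ | $\Delta\chi^2$ |
|---|---|---|---|
| SM | 0 | 0 | 12.8 |
| Universal shift, limited by Eq. (17) | $-0.067$ | $-0.067$ | 9.0 |
| Best muon-only shift | 0 | $-0.16$ | 5.0 |
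| This model, $\psi=\pi/4$ | $-0.286$ | $-0.286$ | 1.9 |
| This model, $\sin^2\psi=0.42$ | $-0.240$ | $-0.331$ | 0.15 |

One leptoquark thus does essentially as well as several.

Two qualifications apply. First, the likelihood (30) includes the present central-$q^2$ values of $R_K$ and $R_{K^*}$, but it predates the latest angular data, and we have not repeated the fit. Second, a shift of $C_9$ alone can describe the data better. LHCb finds $-0.93^{+0.18}_{-0.16}$ for such a shift [3]. By Eq. (14), tree-level exchange of one $(3,1,2/3)$ leptoquark cannot give a universal shift of that size for any couplings. The model therefore reduces the $P_5'$ tension without removing it.

## V. $K_L\to\mu^\mp e^\pm$ and $\mu\to3e$ processes

With the matrix (7), the $d$ quark does not couple to light leptons, so $K_L\to\mu^\mp e^\pm$ vanishes at tree level. For general left-handed couplings, normalizing to $K^+\to\mu^+\nu$ and neglecting $\epsilon_K$ gives

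$$
{\rm BR}(K_L\to\mu^\mp e^\pm)=\frac{\tau_{K_L}}{\tau_{K^+}}\,{\rm BR}(K^+\to\mu^+\nu)\,
\frac{\left|g_L^{s\mu}g_L^{de*}+g_L^{d\mu}g_L^{se*}\right|^2}{8G_F^2|V_{us}|^2M^4}.\tag{31}
$$

A coupling to the $d$ quark also changes the conversion amplitude at tree level:

$$
\delta A=-\frac{1+2r}{2}\,\frac{x_d}{x}=-2\,\frac{x_d}{x}.\tag{32}
$$

Consider two small unitary deformations of $W$, applied one at a time.

1. Rotate rows $d$ and $X$ by a real angle $\phi$, so that $W_{d\ell}=\phi W_{X\ell}$. Then $x_d=-2\phi^2x$ and $\delta A=4\phi^2$. Equation (31) gives $8.2\times10^{-8}\,\phi^2\cos^22\psi$, which vanishes at the universal point.
2. Rotate rows $d$ and $s$ so that $W_{d\ell}=i\eta W_{s\ell}$, with $\eta$ real. Then $x_d=\eta^2x$ and $\delta A=-2\eta^2$. The two terms in Eq. (31) cancel for every $\psi$.

At $\psi=\pi/4$, the ranges $|\phi|\le0.05$ and $|\eta|\le0.07$ cover $|\delta A|\lesssim10^{-2}$. They change $C^{\ell\ell}$ by less than 1%.

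Other kaon decays allow these ranges. Every induced $s\to d\ell\ell'$ coefficient with electrons or muons is at most $3.3\times10^{-11}\ {\rm GeV}^{-2}$. Normalizing to $K^+\to\pi^0\mu^+\nu$ gives

$$
{\rm BR}(K^+\to\pi^+\mu^+e^-)\le1.3\times10^{-12},\qquad
{\rm BR}(K_L\to\pi^0\mu^\pm e^\mp)\le1.1\times10^{-11}.
$$

The limits are $1.3\times10^{-11}$ and $7.6\times10^{-11}$ [22].

The first deformation changes the short-distance $K_L\to\mu^+\mu^-$ amplitude by at most half its SM value. The corresponding branching ratio stays below $1.9\times10^{-9}$, within the bound $2.5\times10^{-9}$ [24]. The second gives a CP-violating $s\to d\ell\ell$ term comparable to the SM one. The limits on $K_L\to\pi^0\ell^+\ell^-$ and $K_S\to\mu^+\mu^-$ are about ten or more times the SM rates.

For $\mu\to3e$, the final state with a right-handed electron gives a clean lower bound. Since $e_R$ is an $SU(4)$ singlet, its coefficient $c_R$ comes from the photon and $Z$ penguins, with only a small $Z'$ term:

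$$
c_R=\left(-A_\gamma-4s_W^2a_Z\right)\frac{x}{M^2}=9.2\times10^{-3}\,\frac{\bar C}{\Lambda^2}.\tag{33}
$$

The deformations above alter it by less than 1%. Let $c_L$ be the corresponding coefficient for left-handed electrons. Neglecting the small dipole, the rate is [25]

$$
{\rm BR}(\mu\to3e)=\frac{2|c_L|^2+|c_R|^2}{8G_F^2}\gtrsim2.0\times10^{-13}\,\bar C^{\,2}\simeq1.6\times10^{-14}.\tag{34}
$$

The penguin, $Z'$ and box terms in $c_L$ are each of order $10^{-2}x/M^2$ or smaller. The present limit would be reached only at $5\times10^{-2}x/M^2$. The rate (34) is about eight times the single-event sensitivity planned for the first phase of Mu3e [26].

## VI. Conclusion

We have determined how large a lepton-universal effect one $(3,1,2/3)$ vector leptoquark can produce at tree level in $\bar B\to\bar K^*\ell^+\ell^-$. With present data the answer is $|C_9|=|C_{10}|=0.29$ at 90% CL, with a 10% form-factor uncertainty. The upper bound holds for all complex couplings of either chirality.

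A renormalizable model with a leptoquark near 15 TeV and vector-like quarks near 2.5 TeV attains the bound. We checked it using the one-loop vector dipole and the leading conversion amplitudes, and estimated the omitted terms by power counting. The apparent limit of 0.07 from $\mu\to e\gamma$ comes from leaving the heavy quarks out of the loop.

The model comes within $\Delta\chi^2=0.15$ of the best left-handed fit of Ref. [4], although it cannot supply $C_9\simeq-0.9$. It predicts $B^0\to K^{*0}\mu^\pm e^\mp$ just below the current limit and $\mu\to3e$ within reach of Mu3e. If the former is not observed, Eq. (13) will lower the allowed universal shift for every choice of couplings.
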